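\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}

\title{Stochastic Load Balancing with Two Reservations via Cycle Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alem\'an Espinosa, Garg, Ibrahimpur, Olver and Swamy proved a power-of-two-choices theorem for stochastic load balancing on identical machines. If two random machines are reserved for each job before the job sizes are known, then the best schedule that respects the reservations has expected makespan within a constant factor of the omniscient optimum. Their proof combines flow--cut duality, Chernoff bounds, and a union bound over all sets of machines.

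We give a proof that uses none of these tools. It needs only linearity of expectation and the fact that a forest can be oriented with in-degrees at most one. It covers the same reservation and arbitrarily correlated jobs, and it lowers the constant from $15$ to $10$. The same idea yields a deterministic algorithm for independent jobs, which answers a question of those authors in that case.
\end{abstract}

\section{Introduction}\label{sec:intro}

A scheduler often has to make commitments before it knows how long its jobs will take. Committing every job to one machine is convenient but expensive: on $m$ identical machines, the expected makespan can exceed that of an adaptive scheduler by a factor of $\Omega(\log m/\log\log m)$~\cite{GKNS21}. Alem\'an Espinosa et al.~\cite{AGIOS26} proposed a weaker commitment. Each job receives a short list of machines in advance, and the choice within the list is made once all sizes are known. Their main theorem says that lists of length two are enough to compete, up to a constant factor, with a scheduler that makes no commitment at all.

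\subsection{Our Contributions}

We give a short and elementary proof of this theorem. The whole proof is contained in Sections~\ref{sec:prelims} and~\ref{sec:identical}, and it relies on no outside result.

\subsubsection{Problem Description.}

The problem is \emph{stochastic load balancing with reservations} ($\mathsf{SLBR}$), and we keep the notation of~\cite{AGIOS26}. There is a set $[m]$ of identical machines and a finite set $\J$ of jobs with nonnegative random sizes $P=(P_j)_{j\in\J}$. A \emph{$k$-reservation} $\sigma$ gives each job $j$ a nonempty set $\sigma(j)\subseteq[m]$ of at most $k$ machines. An assignment $\pi$ of jobs to machines is \emph{$\sigma$-consistent} if it sends each job $j$ into $\sigma(j)$. For $p\in\Rp^{\J}$, put
\[
\cost(\sigma;p)=\min_{\sigma\text{-consistent }\pi}\ \max_{i\in[m]}\sum_{j:\pi(j)=i}p_j,
\qquad
\cost(\sigma)=\E_P[\cost(\sigma;P)].
\]
Let $\OPT_k$ be the least cost of a $k$-reservation. Then $\OPT_m$ is the expected makespan of the best unrestricted assignment, and it is called the \emph{omniscient optimum}.

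In the \emph{uniform $2$-reservation}, $\sigma(j)=\{i_1(j),i_2(j)\}$, where the $2|\J|$ samples $i_1(j),i_2(j)$ are uniform in $[m]$ and independent of each other and of $P$. The two samples of a job may coincide.

\subsubsection{Our Results.}

The following is the main theorem of~\cite{AGIOS26}, whose proof gives the constant $15$.

\begin{theorem}\label{thm:main}
For every $\mathsf{SLBR}$ instance on identical machines, with an arbitrary joint distribution of job sizes, the uniform $2$-reservation $\sigma$ satisfies $\E_\sigma[\cost(\sigma)]\le 10\cdot\OPT_m$.
\end{theorem}

Drawing $\sigma$ takes $2|\J|$ samples and no knowledge of the distribution. Since $\OPT_m\le\OPT_k$, this is a constant-factor approximation algorithm for every $k\ge2$. As in~\cite{AGIOS26}, we prove the bound for each size vector separately (Theorem~\ref{thm:fixed}), so it also holds against an oblivious adversary.

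The concluding section of~\cite{AGIOS26} asks whether a reservation of cost $O(\OPT_m)$ can be found deterministically. Our proof leads to a positive answer for independent jobs.

\begin{theorem}\label{thm:det}
Suppose that the job sizes are independent with finite means, and that $\E[P_j]$ and $\E[\min(P_j,t)]$ can be evaluated efficiently. Then a $2$-reservation $\sigma$ with $\cost(\sigma)=O(\OPT_m)$ can be computed in deterministic polynomial time.
\end{theorem}

Theorem~\ref{thm:det} is proved in Section~\ref{sec:det} and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Related work}

For $k=1$, Kleinberg, Rabani and Tardos~\cite{KRT00} gave a constant-factor approximation to $\OPT_1$ for independent jobs on identical machines. We use their device of truncating job sizes in Section~\ref{sec:det}.

For unit jobs, Theorem~\ref{thm:main} is the offline two-choice bound of Azar, Broder, Karlin and Upfal~\cite{ABKU99}. Sanders, Egner and Korst~\cite{SEK00} obtained a nearly optimal bound for unit blocks stored on two random disks, and Sanders~\cite{San02} treated blocks of variable size. The proof of~\cite{AGIOS26} follows the subset-based approach common in this area: it expresses the best fractional makespan as a maximum density over sets of machines, and controls every set by a tail bound. We know of no other proof of the theorem as stated. From~\cite{AGIOS26} we keep the graph formulation, the rounding of a split job to its larger share, and the final exchange of expectations.

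Our other ingredients also have precedents. Counting the cycles of a sparse random graph goes back to Erd\H{o}s and R\'enyi~\cite{ER60}, and orienting such a graph component by component is standard for cuckoo hashing~\cite{PR04,DM03}. Bossuat et al.~\cite{BBFMR21} analyze a weighted form of cuckoo hashing by maximum flows, with a convexity argument that reduces to items of equal size. Our sampling step is in the spirit of that reduction. Chawla, Goldner, Karlin and Miller~\cite{CGKM20} observe that a convex combination of forests has an orientation of small weighted in-degree. Our contribution is to combine these ideas into one inequality (Lemma~\ref{lem:cycles}), whose right-hand side is easy to average and easy to control greedily.

\section{Technical Overview}\label{sec:overview}

View machines as vertices and jobs as edges, so that a consistent assignment is an orientation. If the graph is a forest, each machine needs to take at most one job. But there may be a huge number of tiny jobs, and then the graph is very dense.

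We therefore keep each job with probability proportional to its size and forget the sizes. With the right scaling, at most $m/3$ edges survive on average. A random graph this sparse has $O(1)$ cycles in expectation, so it is a forest apart from a few edges. Orient every possible sample, and then give each job to the machine that receives it more often.

The size of a job is now proportional to a probability, so the load of a machine is bounded in terms of its expected in-degree in the sample. That in-degree is at most one plus the number of cycles. This bound is the same for all machines, which is why no union bound or concentration is needed.

\section{Preliminaries}\label{sec:prelims}

A $2$-reservation $\sigma$ defines a multigraph $G_\sigma$ on $[m]$ in which job $j$ is an edge joining the machines of $\sigma(j)$. It is a loop if $|\sigma(j)|=1$. We identify a cycle with its set of edges. A loop is a cycle of length $1$, and two parallel non-loop edges form a cycle of length $2$. For $q\in[0,1]^{\J}$, the \emph{cycle weight} of $\sigma$ is
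\[
Z(\sigma;q)=\sum_{\text{cycles }C\text{ of }G_\sigma}\ \prod_{j\in C}q_j .
\]

\begin{lemma}\label{lem:cycles}
For every $2$-reservation $\sigma$ and every $q\in[0,1]^{\J}$, we have $\cost(\sigma;q)\le 2\,(1+Z(\sigma;q))$.
\end{lemma}

\begin{proof}
For $S\subseteq\J$, let $c(S)$ be the number of cycles contained in $S$. Setting aside one edge of each of these cycles leaves a forest. Root its trees and assign each forest edge to its end farther from the root, so that no machine gets more than one. Assign each edge that was set aside to either of its ends. This gives a $\sigma$-consistent assignment $\pi_S:S\to[m]$ with at most $1+c(S)$ jobs on every machine. Fix one such $\pi_S$ for each $S$.

Now let $S$ contain each job $j$ independently with probability $q_j$, so that $\E[c(S)]=Z(\sigma;q)$. Put $x_{ij}=\Pr[\,j\in S\text{ and }\pi_S(j)=i\,]$. By linearity of expectation,
\begin{equation}\label{eq:x}
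\sum_{i\in\sigma(j)}x_{ij}=q_j\quad\text{for each job }j,
\qquad
\sum_{j\in\J}x_{ij}\le 1+Z(\sigma;q)\quad\text{for each machine }i.
\end{equation}
Assign each job $j$ to a machine $i\in\sigma(j)$ with $x_{ij}\ge q_j/2$. The load of machine $i$ is then at most $2\sum_j x_{ij}\le 2\,(1+Z(\sigma;q))$.
\end{proof}

\section{Identical Machines}\label{sec:identical}

In this section $\sigma$ is the uniform $2$-reservation. We first bound its expected cycle weight.

\begin{lemma}\label{lem:count}
If $q\in[0,1]^{\J}$ and $\sum_j q_j\le m/3$, then $\E_\sigma[Z(\sigma;q)]\le\frac12\ln 3$.
\end{lemma}

\begin{proof}
Take a sequence $j_1,\dots,j_r$ of distinct jobs. For each of them, declare one of its two samples to be its tail and the other its head; there are $2^r$ ways to do so. Call this directed sequence \emph{closed} if the head of $j_t$ equals the tail of $j_{t+1}$ for every $t\in[r]$, where $j_{r+1}=j_1$. These $r$ equalities involve disjoint pairs of independent uniform samples, so they all hold with probability $m^{-r}$.

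A cycle of length $r$ gives $2r$ closed sequences on its edge set, one for each choice of the first edge and its direction. (This includes $r=1$ and $r=2$.) Hence
\[
\E_\sigma[Z(\sigma;q)]
\le\sum_{r\ge1}\frac1{2r}\cdot\frac{2^r}{m^r}\sum_{j_1,\dots,j_r}q_{j_1}\cdots q_{j_r}
\le\sum_{r\ge1}\frac{1}{2r}\Bigl(\frac23\Bigr)^r
=\frac12\ln3 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fixed}
For $p\in\Rp^{\J}$, let $T(p)=\max\bigl(\max_j p_j,\ \frac1m\sum_j p_j\bigr)$. Then $\E_\sigma[\cost(\sigma;p)]\le 10\,T(p)$.
\end{theorem}

\begin{proof}
We may assume that $T=T(p)$ is positive. The vector $q=p/(3T)$ lies in $[0,1]^{\J}$ and has sum at most $m/3$. By Lemmas~\ref{lem:cycles} and~\ref{lem:count},
\[
\E_\sigma[\cost(\sigma;p)]=3T\cdot\E_\sigma[\cost(\sigma;q)]\le 6T\Bigl(1+\frac12\ln3\Bigr)<10\,T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every assignment of jobs with sizes $p$ has makespan at least $T(p)$, so $\E[T(P)]\le\OPT_m$. Since $\sigma$ is independent of $P$ and costs are nonnegative, we may exchange the expectations:
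\[
\E_\sigma[\cost(\sigma)]=\E_P\E_\sigma[\cost(\sigma;P)]\le 10\,\E[T(P)]\le10\cdot\OPT_m. \qedhere
\]
\end{proof}

\begin{remark}
The sampling is needed only in the analysis. The familiar peeling rule attains the bound of Lemma~\ref{lem:cycles}: choose the remaining machine whose incident unassigned jobs have the least total size, give it all of them, and remove it. Indeed, if $R$ is the set of remaining machines, then the unassigned jobs are those with $\sigma(j)\subseteq R$. By~\eqref{eq:x}, their total size is at most $|R|(1+Z(\sigma;q))$. Each job meets at most two machines, so the chosen machine receives load at most $2(1+Z(\sigma;q))$.
\end{remark}

\section{Deterministic Reservations for Independent Jobs}\label{sec:det}

The cycle weight is multilinear in $q$. For independent jobs, it therefore suffices to make it small at a single vector of expectations. We do this greedily, by always joining two machines that are poorly connected so far. The rule is a weighted analogue of the greedy construction of graphs of large girth, which goes back to Erd\H{o}s and Sachs~\cite{ES63}.

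\begin{lemma}\label{lem:greedy}
Given $q\in[0,\frac1{10}]^{\J}$ with $\sum_j q_j\le m/10$, a $2$-reservation $\sigma$ with $Z(\sigma;q)\le 2/5$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Process the jobs one at a time. For $u,v\in[m]$, possibly equal, let $W_{uv}$ be the sum of $q_j$ over the processed jobs with $\sigma(j)=\{u,v\}$. We maintain the invariant that every row of $W$ has sum at most $1/2$. Then the matrix $A=\sum_{r\ge0}W^r=(I-W)^{-1}$ is nonnegative and has row sums at most $2$.

Let $j$ be the next job. Call a machine \emph{light} if its row of $W$ has sum at most $2/5$. The entries of $W$ total at most $m/5$, so at least $m/2$ machines are light. Take any light machine $u$. Since row $u$ of $A$ has sum at most $2$, some light machine $v$, possibly $u$ itself, has $A_{uv}\le4/m$. Set $\sigma(j)=\{u,v\}$. The invariant is preserved because $q_j\le1/10$.

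Each new cycle consists of $j$ and a $u$--$v$ path of earlier jobs; the path is empty if $u=v$. The entry $A_{uv}$ is the sum, over all $u$--$v$ walks, of the product of the weights along the walk. So the cycle weight grows by at most $q_jA_{uv}\le4q_j/m$. Summing over $j$ gives $Z(\sigma;q)\le2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\mu=\frac1m\sum_j\E[P_j]$. Then $\mu\le\OPT_m$, and we may assume that $\mu>0$. Write $y^+=\max(y,0)$, and call a threshold $t$ \emph{good} if $\sum_j\E[(P_j-t)^+]\le t$. Let $\tau$ be the first good threshold among $\mu,2\mu,4\mu,\dots$. Every $t\ge m\mu$ is good, so at most $\lceil\log_2m\rceil$ doublings are needed.

We claim that every $t\ge2\,\OPT_m$ is good, which implies $\tau\le4\,\OPT_m$. Let $B_j$ be the event that all jobs other than $j$ have size at most $t$. This event is independent of $P_j$. Since $\E[\max_jP_j]\le\OPT_m\le t/2$, Markov's inequality gives $\Pr[B_j]\ge1/2$. At most one term of $\sum_j(P_j-t)^+\mathbf 1_{B_j}$ is nonzero, so this sum is at most $\max_jP_j$. Taking expectations gives $\frac12\sum_j\E[(P_j-t)^+]\le t/2$, as claimed.

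Put $Q_j=\min(P_j,\tau)/(10\tau)$ and $q_j=\E[Q_j]$. As $\tau\ge\mu$, Lemma~\ref{lem:greedy} applies to $q$; let $\sigma$ be its output. Since $P_j=10\tau Q_j+(P_j-\tau)^+$, Lemma~\ref{lem:cycles} gives, for every realization,
\[
\cost(\sigma;P)\le20\tau\,\bigl(1+Z(\sigma;Q)\bigr)+\sum_j(P_j-\tau)^+ .
\]
The jobs on a cycle are distinct, so independence gives $\E[Z(\sigma;Q)]=Z(\sigma;q)\le2/5$. Therefore $\cost(\sigma)\le28\tau+\tau\le116\cdot\OPT_m$.
\end{proof}

\section{Conclusions}

On identical machines, the cost of a $2$-reservation is controlled by its cycle weight, which can be kept constant by random or by greedy choices. Theorem~\ref{thm:det} uses independence, and we leave derandomization for correlated jobs open. We have not addressed the results of~\cite{AGIOS26} for related machines. Some of them analyze uniform reservations inside each speed class, and it would be interesting to know whether the greedy rule can derandomize these as well.

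\end{document}
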